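\documentclass[aps,twocolumn,amsmath,amssymb,nofootinbib,10pt]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{dsfont}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ketbra}[1]{|#1\rangle\!\langle #1|}
\newcommand{\expec}[1]{\langle #1\rangle}
\newcommand{\id}{\mathds{1}}
\newcommand{\nc}{\varnothing}

\begin{document}
\title{Optimal loss tolerance in tests of local observer-independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An observation is normally taken to settle a fact for everyone. Extended Wigner's friend experiments put this in doubt, but their photonic realisations discard the runs in which a photon is lost, and it has been estimated that keeping these runs requires an efficiency of 87.5\%. Here we determine exactly how much loss such a test can tolerate. We derive Bell-Wigner inequalities that assume neither fair sampling, nor values for unperformed measurements, nor that a failure to read the friend's memory is predetermined. For a friend who stores her result in $N$ photons of efficiency $\eta$, a Wigner with two settings, and a distant party with $M$ settings and efficiency $\eta_B$, we prove that a violation is possible if and only if $(M\eta_B-1)\eta^N>M\eta_B(1-\eta)^N$. We also find the largest violation over all states, encodings and measurements. Larger friends turn out to tolerate more loss. Given locality and free choice, observer-independent facts can be tested against quantum theory at every efficiency above 50\%, already with one pair of entangled qubits, and by no experiment at or below this value.
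\end{abstract}

\maketitle

\paragraph*{Introduction.---}
Every experiment ends with a record, and we expect that record to be the same for whoever consults it. Quantum theory strains this expectation, because the apparatus that holds a record is itself a quantum system. In Wigner's thought experiment~\cite{Wigner}, a friend in a sealed laboratory sees a definite result, while Wigner, outside, can make her alternative results interfere.

Brukner turned this tension into a Bell-type inequality~\cite{Brukner}, which Proietti \emph{et al.}\ violated in a six-photon experiment~\cite{Proietti}. They concluded that facts cannot be observer-independent if locality and free choice hold. The conclusion rests on fair sampling. To remove this assumption, they calculated, their scheme would need an efficiency of $0.875$ per photon. This is more than the corresponding Bell test needs, because Wigner's interference measurement fails if any photon of the laboratory is missing. The same reasoning suggests that a friend made of more photons would tolerate almost no loss.

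The no-go theorem has since been strengthened. The Local Friendliness theorem of Bong \emph{et al.}~\cite{Bong} assigns values only to measurements that are performed, and one friend suffices for it~\cite{Bong,Wiseman}. Its inequalities have been violated with photons~\cite{Bong}, and on quantum computers with larger or more structured friends~\cite{Zeng,Laux}. Much less is known about loss. If a missing click is declared to be one of the friend's results, Eberhard's threshold of $2/3$ for a photon pair~\cite{Eberhard} carries over. Bell tests with more settings tolerate lower, and even arbitrarily low, efficiencies~\cite{Massar,VPB,Miklin}, but a Bell inequality with more settings need not follow from Local Friendliness~\cite{Bong}. Here we find the exact limit, under assumptions weaker than those of Refs.~\cite{Proietti,Bong}. The work is theoretical, and we report no experiment.

Consider a pair of systems shared between Alice's friend and Bob. The friend measures her system and obtains a result $c$. Alice then either reads the friend's memory ($x=0$) or performs an interference measurement on it ($x=1$), with outcome $a$. Far away, Bob chooses a setting $y\in\{1,\dots,M\}$, $M\ge2$, and obtains $b$. Either outcome may be inconclusive, written $\nc$, and all runs count towards the statistics $p(a,b|x,y)$.

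We take \emph{observer-independent facts} (O) in the weak sense of Ref.~\cite{Bong}: the three results obtained in a run have a joint distribution $P(c,a,b|x,y)$ whose marginal is $p(a,b|x,y)$. \emph{Locality} (L) and \emph{free choice} (F) together state that
\begin{equation}
\begin{aligned}
P(c,a|x,y)&=P(c,a|x),\\
P(c,b|x,y)&=P(c,b|y).
\end{aligned}
\label{eq:LF}
\end{equation}
It remains to link Alice's reading to what the friend saw. We assume only that the \emph{reading} (R) may fail but does not lie:
\begin{equation}
a\in\{c,\nc\}\quad\text{whenever }x=0.
\label{eq:R}
\end{equation}
We call a distribution satisfying O, L, F and R a \emph{model}. The statistics that admit a model form a convex set.

Assumption R is weaker than the usual $a=c$. A photon that goes missing on its way from the friend to Alice's detector is not something the friend observed. Nothing in O says whether a reading that was never attempted would have failed. Treating $\nc$ as one of the friend's results therefore assigns a value to an unperformed measurement, and we will see that this changes the threshold. R also differs from the relaxation of Moreno \emph{et al.}~\cite{Moreno}, who allow $a\neq c$ with a probability that must be assumed. Failed readings are visible in the data, so their rate needs no assumption.

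To obtain inequalities, choose for each pair of settings a set $G_{xy}$ of outcome pairs, none involving $\nc$. We call these sets \emph{exclusive} if there are no $c,a,b,b'$ and $y\ne y'$ with
\begin{equation}
\begin{aligned}
(c,b)&\in G_{0y},& (a,b)&\in G_{1y},\\
(c,b')&\in G_{0y'},& (a,b')&\in G_{1y'}.
\end{aligned}
\label{eq:excl}
\end{equation}
For exclusive sets, every model obeys
\begin{align}
I={}&\sum_{y=1}^M\big[p(G_{0y}|0,y)+p(G_{1y}|1,y)-p(b\ne\nc|y)\big]\nonumber\\
&-p(a\neq\nc|x=1)\;\le\;0 .
\label{eq:I}
\end{align}
For $M=2$, binary outcomes and no loss, this family contains the Clauser-Horne-Shimony-Holt (CHSH) inequality~\cite{CHSH} tested in Ref.~\cite{Proietti}, with $I=(S-2)/2$. If R itself fails with probability at most $\zeta$, the bound becomes $M\zeta$. The proofs of these bounds, and of the results below, are in the Supplementary materials.

\paragraph*{Results.---}
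We first specify the experiments over which we optimise. As in Ref.~\cite{Proietti}, the friend's measurement is heralded before the settings are chosen. The source emits an arbitrary state $\rho$, and the friend measures projectors $\Pi_c$. Her interaction is an arbitrary channel that maps her system into $N$ photons, each of any finite dimension. Each photon reaches Alice independently with probability $\eta$. Alice may learn the set $T$ of surviving photons and measure them jointly in any way. We write $E^T_{a|x}$ for her measurement operators, pulled back to the friend's input, and require that conclusive readings be correct, $E^T_{c|0}\le\Pi_c$. Bob's photon independently survives with probability $\eta_B$. He measures it in any way, and outputs $\nc$ if it is lost.

Let $\pi_j=\eta^j(1-\eta)^{N-j}$ and $[\xi]_+=\max(\xi,0)$. Our main result is the following.

\smallskip\noindent
\textbf{Result 1.} \emph{Some experiment of this kind admits no model if and only if}
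\begin{equation}
(M\eta_B-1)\,\eta^N>M\eta_B\,(1-\eta)^N .
\label{eq:threshold}
\end{equation}
\emph{In that case the supremum of $I$, over all such experiments and all exclusive sets, is}
\begin{equation}
I_{\max}=\sum_{j=0}^N\binom Nj\big[(M\eta_B-1)\pi_j-M\eta_B\,\pi_{N-j}\big]_+ .
\label{eq:Imax}
\end{equation}

\smallskip
When condition~\eqref{eq:threshold} fails we construct a model explicitly, so no other inequality could do better. The condition is reached by the simplest possible friend, who writes a copy of $c$ on each photon. Interference then succeeds with probability $u=\eta^N$, while the reading fails with probability $w=(1-\eta)^N$. Both vanish as the friend grows, but only their ratio matters, and it diverges whenever $\eta>1/2$.

For any $\eta>1/2$ and any $\eta_B>0$ there is therefore a violation, provided $M>1/\eta_B$ and $N$ is large enough. For $\eta_B=\eta$, the threshold is $(M+1)/2M$ with one memory photon and $M/(2M-1)$ with two. It tends to $1/2$ as either $N$ or $M$ grows, see Table~\ref{tab}.

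The violation need not be small. The value~\eqref{eq:Imax} is approached when the friend distributes $c$ over her photons by threshold secret sharing~\cite{Shamir,CGL}. For $\eta>1/2$,
\begin{equation}
I_{\max}\ge M\eta_B-1-(2M\eta_B-1)\,e^{-2N(\eta-1/2)^2},
\label{eq:largeN}
\end{equation}
so a large friend approaches $M\eta_B-1$, the value that would be optimal with no loss on Alice's side. Alice only measures photons one by one, in one of two fixed bases. The source emits many qubit pairs on a single pair of photons, and these pairs may be noisy. Any visibility above $1/\sqrt2$ gives the same optimum.

High dimensions are not needed to approach $1/2$. We also give a protocol, with a copying friend, that uses one pair of $M$-level systems.

\smallskip\noindent
\textbf{Result 2.} \emph{A pair of $M$-level systems violates inequality~\eqref{eq:I} whenever}
\begin{equation}
(M\eta_B-1)\,u>M^2\eta_B\,w ,
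\label{eq:qudit}
\end{equation}
\emph{where $u$ is the probability that interference succeeds and $w$ the probability that the reading fails.}

\smallskip
This is within a factor $M$ in $u/w$ of the optimum~\eqref{eq:threshold}. With qubits it beats $2/3$ from $N=4$ onwards. Ref.~\cite{Proietti} asks that the reading should not involve the photon that the friend measured. If this photon is kept alongside $N$ memory photons and never read, then $u=\eta^{N+1}$ and $w=(1-\eta)^N$, and the threshold still tends to $1/2$.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & $N=1$ & $N=2$ & $N=3$ & $N=4$\\
\hline
optimal, $M=2$ & 0.750 & 0.667 & 0.629 & 0.607\\
optimal, $M=3$ & 0.667 & 0.600 & 0.572 & 0.557\\
qubits, $M=2$ & 0.833 & 0.719 & 0.667 & 0.636\\
qutrits, $M=3$ & 0.833 & 0.705 & 0.647 & 0.615\\
\end{tabular}
\end{ruledtabular}
\caption{\textbf{Critical efficiencies.} Rounded values of $\eta=\eta_B$ at which conditions~\eqref{eq:threshold} (upper rows) and~\eqref{eq:qudit} (lower rows) become equalities, for $u=\eta^N$ and $w=(1-\eta)^N$.}
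\label{tab}
\end{table}

We next turn to the arrangement of Ref.~\cite{Proietti}, in which Bob also has a friend, with result $d$, and two settings $y\in\{0,1\}$. A model now satisfies Eq.~\eqref{eq:LF} with $(c,d)$ in place of $c$, and R holds on both sides. As in the loss analysis of that work, we let each measurement either work ideally or return $\nc$, independently of everything else.

\smallskip\noindent
\textbf{Result 3.} \emph{Suppose that in both laboratories the reading succeeds with probability $r$ and the interference measurement with probability $u\le r$. Some quantum experiment admits no model if and only if}
\begin{equation}
u\,(r+u-1)>1-r .
\label{eq:two}
\end{equation}

\smallskip
For the efficiencies $r=\eta$, $u=\eta^2$ of Ref.~\cite{Proietti}, the threshold is $0.775$, to be compared with $0.875$. For $r=u=\eta$ it is $1/\sqrt2$. Thus, when the loss occurs in reading the friends, Eberhard's violations for $2/3<\eta\le1/\sqrt2$ are all compatible with O, L, F and R.

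Finally, additional settings or friends cannot take us below one half.

\smallskip\noindent
\textbf{Result 4.} \emph{For any number of laboratories and settings, a model exists if $\eta\le1/2$ in every laboratory that contains a friend.}

\paragraph*{Discussion.---}
Results 1 and 4 fix the critical efficiency of Bell-Wigner tests at exactly $1/2$. Above it, quantum theory contradicts O, L, F and R without any sampling assumption. At or below it, the lost photons know as much about the friend as Alice does, and their reading can serve as the fact. This separates Bell-Wigner tests from Bell tests, which have no positive critical efficiency~\cite{Massar}.

The number $1/2$ is familiar from no-cloning arguments for erasure~\cite{BDS} and from loss-tolerant codes~\cite{VBR}, and Result~4 adapts the standard construction of local models from symmetric extensions~\cite{TDS}. For Bell tests, Garbarino showed that one very efficient measurement can compensate for an inefficient one~\cite{Garbarino}, and Scala and Lupo have studied CHSH violations under particle loss without recovery~\cite{Scala}. What is new here is the exact optimum for every finite $N$ and $M$, taken over all encodings, and its validity when failed readings have no predetermined values.

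Some limitations remain. The optimal protocol attains its value only in the limit of large dimension, and our estimates call for hundreds of qubits per photon. The low-dimensional protocol is much simpler, but its violation falls exponentially with $N$ and is correspondingly sensitive to false readings. Result~1 gives Alice two settings. With more, we know only that the threshold lies between $1/2$ and the value set by Eq.~\eqref{eq:threshold}. We have also not optimised over encodings for two friends at finite $N$. Space-like separation, and the status of a photonic memory as an observer, must be addressed separately. As far as loss is concerned, however, a larger friend is an advantage.

\clearpage
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{equation}{0}

\section*{Supplementary materials}

\paragraph*{Derivation of the inequality.---}
Given $c$ and an outcome $a$ of the setting $x=1$, let $Y(c,a)$ be the set of those $y$ for which some $b$ satisfies both $(c,b)\in G_{0y}$ and $(a,b)\in G_{1y}$. By exclusivity $Y(c,a)$ has at most one element, and it is empty if $a=\nc$. Writing $\chi$ for the indicator function, we have
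\begin{multline}
\chi[(c,b)\in G_{0y}]+\chi[(a,b)\in G_{1y}]-\chi[b\ne\nc]\\
\le\chi[y\in Y(c,a)] .
\label{eq:point}
\end{multline}
Indeed, the left side vanishes for $b=\nc$. Otherwise it is at most $1$, with equality only if both memberships hold.

Average Eq.~\eqref{eq:point} over $P(c,a,b|1,y)$. The first term depends only on $(c,b)$, so by Eq.~\eqref{eq:LF} it has the same average for $x=0$. There, by R, this average is at least $p(G_{0y}|0,y)$. The right side depends only on $(c,a)$, whose distribution does not depend on $y$. Its averages therefore sum over $y$ to at most $p(a\ne\nc|x=1)$. This proves inequality~\eqref{eq:I}. If R fails with probability at most $\zeta$, the estimate of the first term loses at most $\zeta$ for each $y$, which gives $I\le M\zeta$.

\bigskip
\paragraph*{Optimal measurement protocol.---}
We show that $I$ can approach the value~\eqref{eq:Imax}. Carrying several qubit pairs on one pair of particles is an idea from Refs.~\cite{BCHKP,Marton}. That two settings with many outcomes can come close to the algebraic limit of a Bell inequality was found in Ref.~\cite{ZG}. We use Hoeffding's inequality~\cite{Hoeffding}: the mean of $m$ independent $\pm1$ variables falls at least $\lambda$ below its expectation with probability at most $e^{-m\lambda^2/2}$.

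Choose sign vectors $\tau^1,\dots,\tau^M\in\{\pm1\}^n$ such that each set $D_{yy'}=\{i:\tau^y_i\ne\tau^{y'}_i\}$, $y\neq y'$, has at least $n/4$ elements. They can be chosen one after another if $M\le e^{n/8}$, since by Hoeffding's inequality each choice rules out at most a fraction $e^{-n/8}$ of all vectors.

The source emits $n$ copies of $v\ketbra{\Phi^+}+(1-v)\id/4$, where $\ket{\Phi^+}=(\ket{00}+\ket{11})/\sqrt2$ and $v>1/\sqrt2$. The friend records the values $c_i=\pm1$ of $\sigma_z$ on her $n$ qubits. Alice's interference measurement, described below, yields the values $a_i$ of $\sigma_x$ on the same qubits. Bob measures $(\sigma_z+\tau^y_i\sigma_x)/\sqrt2$ on his $i$th qubit. Then $c_ib_i$ and $\tau_i^ya_ib_i$ both have expectation $v/\sqrt2>1/2$. Define $G_{0y}$ and $G_{1y}$, respectively, by the conditions that for all $y'\ne y$
\begin{equation}
\sum_{i\in D_{yy'}}\!c_ib_i>\frac{|D_{yy'}|}2,\qquad
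\sum_{i\in D_{yy'}}\!\tau_i^ya_ib_i>\frac{|D_{yy'}|}2 .
\label{eq:sets}
\end{equation}
These sets are exclusive. Adding the four conditions in Eq.~\eqref{eq:excl} would give
\begin{equation}
\sum_{i\in D_{yy'}}\big[c_i(b_i+b_i')+\tau^y_ia_i(b_i-b_i')\big]>2|D_{yy'}|,
\end{equation}
whereas every summand is $\pm2$. Without loss, Hoeffding's inequality and a union bound show that each $G_{xy}$ fails with probability at most
\begin{equation}
\delta=(M-1)\,e^{-n(\sqrt2v-1)^2/32}.
\label{eq:delta}
\end{equation}
Suppose that, independently of the outcomes, interference succeeds with probability $u$ and the reading fails with probability $w$. Then
\begin{align}
I&\ge M\eta_B\big[(1-\delta)(1-w+u)-1\big]-u\nonumber\\
&\ge(M\eta_B-1)u-M\eta_Bw-2M\delta .
\label{eq:Iuw}
\end{align}

It remains to describe the memory. Identify the basis states of $n$ qubits with the field $\mathbb F$ of $2^n>N$ elements, so that addition is bitwise. Fix distinct nonzero $\xi_1,\dots,\xi_N\in\mathbb F$ and an integer $1\le t\le N$. The friend applies the isometry~\cite{Shamir,CGL}
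\begin{equation}
V\ket c=2^{-n(t-1)/2}\sum_{f}\ket{f(\xi_1)}\cdots\ket{f(\xi_N)},
\end{equation}
where $f$ runs over the polynomials of degree less than $t$ with $f(0)=c$. For $t=1$ this is plain copying.

For $x=0$, Alice measures $\sigma_z$ on every qubit that arrives. If $|T|\ge t$, interpolation gives $c$. Otherwise she outputs $\nc$.

For $x=1$, she measures $\sigma_x$ on every qubit that arrives, and outputs $\nc$ if more than $t-1$ photons are lost. Otherwise, for $\omega\in\mathbb F$, the polynomial
\begin{equation}
f_\omega(\xi)=\omega\prod_{j\notin T}(1-\xi/\xi_j)
\end{equation}
has degree less than $t$, takes the value $\omega$ at $0$, and vanishes at the lost positions. Let $X(\omega)\ket c=\ket{c+\omega}$. The operator $\bar X(\omega)=\bigotimes_jX(f_\omega(\xi_j))$ is a product of $\sigma_x$ operators on surviving qubits, so Alice's results determine its value. It satisfies $\bar X(\omega)V=VX(\omega)$. Letting $\omega$ run over the $n$ unit bit strings, she therefore measures $\sigma_x$ on each of the friend's input qubits, as required.

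With $j_0=N-t+1$, this memory has
\begin{equation}
u=\sum_{j\ge j_0}\binom Nj\pi_j,\qquad w=\sum_{j\ge j_0}\binom Nj\pi_{N-j}.
\end{equation}
Assume condition~\eqref{eq:threshold}. Then $\eta>1/2$, so $\pi_j/\pi_{N-j}$ increases with $j$, and the positive terms of Eq.~\eqref{eq:Imax} are those with $j\ge j_0$ for some $j_0\le N$. (For $\eta=1$, take $j_0=N$.) With this $j_0$, Eq.~\eqref{eq:Iuw} gives $I\ge I_{\max}-2M\delta$, and $\delta\to0$ as $n\to\infty$. The choice $t=1$ already gives $I>0$ for large $n$.

For Eq.~\eqref{eq:largeN}, keep only the terms $j>N/2$ in Eq.~\eqref{eq:Imax}. Both $1-u$ and $w$ are then at most $e^{-2N(\eta-1/2)^2}$ by Hoeffding's inequality.

\bigskip
\paragraph*{A model with observer-independent facts.---}
We now prove the converse part of Result~1. The construction combines a reading of the lost photons with a guess of Bob's setting. Guessing a setting is the device behind the local models of Ref.~\cite{MP}. Here the guess must also decide which reading Alice obtains, without violating Eq.~\eqref{eq:LF}.

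\smallskip\noindent
\textbf{Lemma.} \emph{Let $M\eta_B\ge1$ and $\theta=1/(M\eta_B)$. Suppose that the set of surviving photons has a distribution $q$ with $q_T\ge(1-\theta)\,q_{T^c}$ for all $T$, where $T^c$ is the complement of $T$. Then the statistics admit a model.}

\smallskip\noindent
\emph{Proof.} Let $\bar q_T=q_{T^c}$. By hypothesis,
\begin{equation}
q=\theta q'+(1-\theta)\bar q
\label{eq:split}
\end{equation}
for a probability distribution $q'$. For any distribution $\mu$, write $E^\mu_{a|x}=\sum_T\mu_TE^T_{a|x}$. Let $B_{b|y}$ be Bob's measurement operators before loss, and let $\expec\cdot$ denote expectation in $\rho$.

Draw $T$ from $q$, apply Alice's setting $x=1$ to the photons in $T$, and apply her setting $x=0$ to those in $T^c$. This defines a measurement $K_{a,s}$ on the friend's input, with
\begin{equation}
\sum_sK_{a,s}=E^q_{a|1},\qquad\sum_aK_{a,s}=E^{\bar q}_{s|0}.
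\end{equation}
Since $0\le E^T_{c|0}\le\Pi_c$, every $E^T_{s|0}$ commutes with every $\Pi_c$. Hence the operators $\Pi_cE^\mu_{s|0}$ also form a measurement, and they vanish unless $s\in\{c,\nc\}$. For each $y$, consider the three distributions
\begin{equation}
\begin{gathered}
\expec{K_{a,s}\otimes B_{b|y}},\qquad
\expec{\Pi_cE^{\bar q}_{s|0}\otimes B_{b|y}},\\
\expec{\Pi_cE^{q'}_{s'|0}\otimes B_{b|y}}.
\end{gathered}
\end{equation}
The first two agree on $(s,b)$, and the last two agree on $(c,b)$. Draw $(a,s,b)$ from the first, then $c$ from the second given $(s,b)$, and then $s'$ from the third given $(c,b)$. The resulting distribution $Q_y(a,s,c,s',b)$ has all three as marginals. In particular, its marginals on $(a,s)$, on $(c,s)$ and on $(c,s')$ do not depend on $y$.

The model works as follows.
\begin{enumerate}
\item Draw $z\in\{1,\dots,M\}$ uniformly and $(a,s,c,s',b_z)$ from $Q_z$. For each $y\ne z$, draw $b_y$ from $Q_y(b|a,s)$. The friend's result is $c$.
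\item If $y=z$, Bob's photon survives. If $y\ne z$, it survives with probability $(M\eta_B-1)/(M-1)$. He outputs $b_y$ if it survives and $\nc$ otherwise.
\item For $x=1$, Alice outputs $a$.
\item For $x=0$, she outputs $s'$ if $y=z$, and $s$ if $y\ne z$ and Bob's photon survives. If it is lost, she outputs $s'$ with probability $\theta$ and $s$ otherwise.
\end{enumerate}

We first check the statistics. Bob's photon survives with total probability $\eta_B$, of which $1/M=\theta\eta_B$ comes from $y=z$. For every $z$, the triple $(a,s,b_y)$ has the distribution $\expec{K_{a,s}\otimes B_{b|y}}$, so the statistics for $x=1$ are correct. For $x=0$, the probability that the photon survives and the outputs are $k$ and $b$ is
\begin{equation}
\theta\eta_B\expec{E^{q'}_{k|0}\otimes B_{b|y}}+(1-\theta)\eta_B\expec{E^{\bar q}_{k|0}\otimes B_{b|y}} .
\end{equation}
By Eq.~\eqref{eq:split} this equals $\eta_B\expec{E^q_{k|0}\otimes B_{b|y}}$. In the same way, the photon is lost and Alice outputs $k$ with probability $(1-\eta_B)\expec{E^q_{k|0}}$. Both values are the quantum ones.

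We next check the assumptions. The record $c$ and Bob's output are generated without reference to $x$. For $x=1$, the record and Alice's output are generated without reference to $y$. For $x=0$, Alice selects $s'$ with total probability $\theta$. Her selection depends only on $y$, $z$ and independent coins, while the distributions of $(c,s)$ and $(c,s')$ do not depend on $z$. Thus
\begin{equation}
P(c,a=k|0,y)=\expec{\Pi_cE^q_{k|0}} .
\end{equation}
This is independent of $y$ and vanishes unless $k\in\{c,\nc\}$. Hence Eqs.~\eqref{eq:LF} and~\eqref{eq:R} hold. \hfill$\square$

\smallskip
To complete the proof of Result~1, we distinguish three cases. If $\eta\le1/2$, Result~4 supplies a model. If $M\eta_B\le1$, the Lemma with $\theta=1$ supplies a model at efficiency $1/M$, and Bob can discard further outcomes at random. Condition~\eqref{eq:threshold} fails in both cases.

Otherwise, put $\gamma=M\eta_B/(M\eta_B-1)>1$ and $p_T=\pi_{|T|}$, and split
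\begin{equation}
p_T=m_T+[p_T-\gamma p_{T^c}]_+,\quad m_T=\min(p_T,\gamma p_{T^c}).
\label{eq:m}
\end{equation}
We have $m_{T^c}\le\gamma p_T$ and $m_{T^c}\le p_{T^c}\le\gamma^2p_{T^c}$, so $m_{T^c}\le\gamma m_T$. Since $1/\gamma=1-\theta$, the weights $m_T$, if not all zero, satisfy the hypothesis of the Lemma after normalisation. Because $\eta>1/2$, the ratio $p_T/p_{T^c}$ is largest when all photons survive. If condition~\eqref{eq:threshold} fails, then $m_T=p_T$ for all $T$, and the whole experiment admits a model.

In general, $I$ is linear in the distribution of $T$, and the part $m_T$ contributes at most zero by inequality~\eqref{eq:I}. For any distribution of $T$ we have
\begin{equation}
\begin{aligned}
p(G_{0y}|0,y)&\le p(b\ne\nc|y),\\
p(G_{1y}|1,y)&\le\eta_B\,p(a\ne\nc|x=1),
\end{aligned}
\end{equation}
and hence $I\le M\eta_B-1$. Applying this to the second part of Eq.~\eqref{eq:m} gives
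\begin{equation}
I\le(M\eta_B-1)\sum_T[p_T-\gamma p_{T^c}]_+=I_{\max}.
\end{equation}

\bigskip
\paragraph*{Low-dimensional protocol.---}
We prove Result~2. The source state is the one that V\'ertesi, Pironio and Brunner used for asymmetric Bell tests~\cite{VPB}, and for $M=2$ the argument is a version of Hardy's~\cite{Hardy}. Let $\ket e=M^{-1/2}\sum_{c=1}^M\ket c$ and $0<\epsilon<1$. The source emits
\begin{equation}
\ket\psi=\frac1{\sqrt Z}\Big(\sum_c\ket c\ket c-(1-\epsilon)\ket e\ket e\Big),
\end{equation}
with $Z=M-1+\epsilon^2$. The friend copies $\ket c\mapsto\ket c^{\otimes N}$.

For $x=0$, Alice reads $c$ from any surviving memory photon. For $x=1$, she measures every photon in the discrete Fourier basis. She outputs $1$ if all photons arrive and the outcomes sum to $0$ modulo $M$, and $\nc$ otherwise. When all photons arrive, each of the $M^{N-1}$ accepted strings pulls back to the operator $M^{1-N}\ketbra e$, so she measures $\ketbra e$. Bob outputs $1$ if he finds his photon in the state proportional to
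\begin{equation}
\ket{\beta_y}=\epsilon\ket y+(1-\epsilon)M^{-1/2}\ket e,
\end{equation}
and $\nc$ otherwise. The sets $G_{0y}=\{(y,1)\}$ and $G_{1y}=\{(1,1)\}$ are exclusive, because $c$ cannot equal both $y$ and $y'$.

Direct calculation gives $\langle\beta_y|\beta_y\rangle=[1+(M-1)\epsilon^2]/M$ and $(\id\otimes\langle\beta_y|)\ket\psi=\epsilon\ket y/\sqrt Z$. Without loss, Bob therefore obtains $1$ with probability
\begin{equation}
h=\frac{M\epsilon^2}{Z\,[1+(M-1)\epsilon^2]},
\end{equation}
and the friend's system is then in the state $\ket y$. With loss, the four kinds of term in inequality~\eqref{eq:I} are, in order, $(1-w)\eta_Bh$, $\;u\eta_Bh/M$, $\;\eta_Bh$ and $u\epsilon^2/Z$. Hence
\begin{equation}
I=\frac{\epsilon^2}{Z}\left[\frac{M\eta_B\,(u-Mw)}{1+(M-1)\epsilon^2}-u\right],
\end{equation}
which is positive for small $\epsilon$ under condition~\eqref{eq:qudit}.

\bigskip
\paragraph*{An inequality for two friends.---}
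Take exclusive sets $G_{xy}$ with $x,y\in\{0,1\}$. Let $\bar G_{xy}$ be the event that both outcomes are conclusive but the pair is not in $G_{xy}$. Every two-friend model satisfies
\begin{align}
J={}&p(G_{10}|1,0)+p(G_{11}|1,1)-p(a\ne\nc|x=1)\nonumber\\
&-p(a=\nc|x=0)-\sum_{y}p(\bar G_{0y}|0,y)\le0 .
\label{eq:J}
\end{align}
It suffices to prove this for fixed $(c,d)$. The distribution of $(c,d)$ does not depend on the settings, and given $(c,d)$ each party's outcome distribution does not depend on the other's setting.

Suppose first that $(c,d)\notin G_{00}$. In the run $(0,0)$, a conclusive $b$ implies either $a=\nc$ or $\bar G_{00}$. Therefore
\begin{align}
P(G_{10}|1,0)&\le P(b\ne\nc|y=0)\nonumber\\
&\le P(a=\nc|x=0)+P(\bar G_{00}|0,0).
\end{align}
Together with $P(G_{11}|1,1)\le P(a\ne\nc|x=1)$, this gives $J\le0$.

Suppose next that $(c,d)\in G_{00}$. By R, $P(G_{10}|1,0)$ is at most the probability that $(a,d)\in G_{10}$, which we may evaluate in the run $(1,1)$. In that run, exclusivity gives
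\begin{multline}
\chi[(a,d)\in G_{10}]+\chi[(a,b)\in G_{11}]-\chi[a\ne\nc]\\
\le\chi[b\ne\nc,\ (c,b)\notin G_{01}] .
\end{multline}
The event on the right has the same probability in the run $(0,1)$, where it implies $a=\nc$ or $\bar G_{01}$. Again $J\le0$.

Now use the state, measurements and sets of Eq.~\eqref{eq:sets} with $\tau^0=-\tau^1=(1,\dots,1)$. Bob's two qubit observables anticommute, so after a local rotation his laboratory works exactly as Alice's does. As $n\to\infty$, $J$ tends to $u(r+u-1)-(1-r)$. This proves that condition~\eqref{eq:two} is sufficient.

\bigskip
\paragraph*{A model for two friends.---}
We prove that condition~\eqref{eq:two} is necessary. Let $p_{xy}$ denote the lossless statistics, and put $w=1-r$ and $\Delta=r+u-1$.

If at most one setting works in some laboratory, a model exists. Draw the outcome of that setting in advance, and draw the other party's outcomes for both settings conditionally on it. Each record is the outcome of the corresponding reading, or an arbitrary value if that reading does not work. If $\Delta\le0$, each laboratory is a mixture of such cases, and we are done.

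For $\Delta>0$, each laboratory is a mixture of three types. Both settings work ($\mathsf b$) with weight $\Delta$, only interference works ($\mathsf i$) with weight $w$, and only the reading works ($\mathsf r$) with weight $1-u$. Every pair of types except $\mathsf{bb}$ admits a model. We absorb $\mathsf{bb}$ in two ways.

First, the equal mixture of $\mathsf{bb}$ and $\mathsf{ii}$ admits a model. Draw $(c,d)$ from $p_{00}$ and toss a fair coin. On heads, draw $a$ from $p_{10}(a|d)$ and then $b$ from $p_{11}(b|a)$. On tails, draw $b$ from $p_{01}(b|c)$ and then $a$ from $p_{11}(a|b)$. The interference measurements always return $a$ and $b$. In the run $(1,0)$, Bob's reading succeeds on heads only. In the run $(0,1)$, Alice's reading succeeds on tails only. In the run $(0,0)$, both succeed on heads and both fail on tails. The observed statistics are the required ones. Given $(c,d)$, each reading succeeds with probability $1/2$ whatever the distant setting, so Eq.~\eqref{eq:LF} holds.

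Second, define a model $\mathsf P$ as follows. Draw $(a,b)$ from $p_{11}$, then $c$ from $p_{01}(c|b)$ and $d$ from $p_{10}(d|a)$, and toss a fair coin. In the run $(0,0)$, only Alice is conclusive on heads and only Bob on tails. In the other runs, both are conclusive on heads and neither on tails. A conclusive party outputs the record for setting $0$, and $a$ or $b$ for setting $1$. Each party is conclusive with probability $1/2$, independently of $(c,d,a,b)$ and of the settings, so Eq.~\eqref{eq:LF} holds. The observed statistics satisfy
\begin{equation}
\mathsf{bb}+\mathsf{ir}+\mathsf{ri}+\mathsf{rr}=2\,\mathsf P+\mathsf{br}+\mathsf{rb}.
\label{eq:block}
\end{equation}
To see this, note that in every term the conclusive outcomes follow $p_{xy}$ or its marginals. It is then enough to list which parties are conclusive, and both sides of Eq.~\eqref{eq:block} give
\begin{equation}
\begin{array}{c|llll}
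(x,y)&\multicolumn{4}{c}{\text{conclusive parties}}\\ \hline
(0,0)&\text{both},&\text{both},&\text{Alice},&\text{Bob}\\
(0,1)&\text{both},&\text{both},&\text{Alice},&\text{neither}\\
(1,0)&\text{both},&\text{both},&\text{Bob},&\text{neither}\\
(1,1)&\text{both},&\text{Alice},&\text{Bob},&\text{neither}
\end{array}
\end{equation}
Hence the equal mixture of the four pairs on the left of Eq.~\eqref{eq:block} admits a model.

The pair $\mathsf{ii}$ has weight $w^2$. The pairs $\mathsf{ir}$ and $\mathsf{ri}$ each have weight $w(1-u)$, and $\mathsf{rr}$ has weight $(1-u)^2\ge w(1-u)$ because $u\le r$. The whole weight $\Delta^2$ of $\mathsf{bb}$ can therefore be absorbed if
\begin{equation}
\Delta^2\le w^2+w(1-u)=w(1-\Delta).
\end{equation}
Since $u=\Delta+w$, this reads $u\Delta\le w$, which is the negation of condition~\eqref{eq:two}.

\bigskip
\paragraph*{Efficiencies up to one half.---}
We prove Result~4. Additional loss can be made part of the measurements, so we may take $\eta=1/2$ in every laboratory with a friend. The set of lost photons then has the same distribution as the set of surviving ones.

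In each such laboratory and in every run, apply the reading to the lost photons, and call the outcome $s$. Define the friend's result to be $s$, or a fixed value if $s=\nc$. If the party outside chooses to read, let the output be $s$. For any other setting, let it be the outcome of that measurement on the surviving photons.

Since $T$ and $T^c$ are identically distributed, independently in each laboratory, the observed statistics are unchanged. Assumption R holds by construction. All records and outputs arise from quantum measurements on distinct subsystems, and the measurements that define the records do not depend on any setting. The joint distribution of the records and of the outputs of any group of parties is therefore independent of the other parties' settings. This is O, L and F.

\end{document}
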